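\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bx}{\bar{x}}
\newcommand{\bp}{\bar{p}}
\newcommand{\bq}{\bar{q}}
\newcommand{\br}{\bar{r}}

\title[1-efficient triangulations are not connected]{The 1-efficient triangulations of a cusped hyperbolic manifold are never connected under 2-3 and 3-2 moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The 3D index is defined on 1-efficient ideal triangulations, and is unchanged by 2-3 moves between them. Segerman asked whether these triangulations span a connected subgraph of the Pachner graph. We show that the answer is no for every orientable cusped hyperbolic three-manifold: the subgraph always has infinitely many isolated vertices. It still has infinitely many components if we also allow 4-4 moves and V-moves.
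\end{abstract}

\maketitle

\section{Introduction}

The \emph{Pachner graph} $\mathfrak{T}(M)$ of a cusped three-manifold $M$ has a vertex for each ideal triangulation of $M$, up to isomorphism, and an edge for each 2-3 move. By work of Matveev~\cite{matveev} and Piergallini~\cite{piergallini}, it is connected once we discard any triangulations with only one tetrahedron. So a quantity computed from a triangulation is a topological invariant if it is unchanged by 2-3 moves.

Many quantities are defined only on a subgraph of $\mathfrak{T}(M)$, and we then need to know whether that subgraph is connected. Segerman~\cite{segerman} singled out two cases. The first is that of triangulations with essential edges, which carry the 1-loop invariant. The second is that of \emph{1-efficient} triangulations. These are exactly the triangulations on which the 3D index of Dimofte, Gaiotto and Gukov~\cite{dgg} converges, and the index is unchanged by 2-3 moves between them~\cite{garoufalidis, ghrs}. As a first step towards both cases, Segerman proved connectivity for triangulations without degree one edges.

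Kalelkar, Schleimer and Segerman~\cite{kss1, kss2} have since settled the first case. They show that the non-isolated essential triangulations form a single component, and that all essential triangulations are connected once V-moves are allowed. Less is known in the second case. Garoufalidis, Hodgson, Hoffman and Rubinstein~\cite{ghhr} found 1-efficient triangulations of the solid torus lying in different components. For hyperbolic manifolds, some smaller subgraphs are known to be disconnected. Hoffman found isolated geometric triangulations (see~\cite{dadd_duan}), and Hang~\cite{hang} recently found isolated vertices in the subgraph of triangulations with semi-angle structures. Hang also shows that the knot exterior examples in that paper's main theorem all lie in one component of the 1-efficient subgraph.

In this paper we answer the question in the second case, for all orientable cusped hyperbolic manifolds.

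\begin{thm}\label{main}
Let $M$ be an orientable, finite volume hyperbolic three-manifold with at least one cusp. Then $M$ has pairwise non-isomorphic 1-efficient ideal triangulations $\cT_1, \cT_2, \ldots$ with the following properties.
\begin{enumerate}
\item No 3-2 move can be applied to $\cT_m$, and no 2-3 move on $\cT_m$ gives a 1-efficient triangulation.
\item No two of the $\cT_m$ are connected through 1-efficient triangulations by 2-3, 3-2 and 4-4 moves, V-moves and inverse V-moves.
\end{enumerate}
In particular, the subgraph of $\mathfrak{T}(M)$ spanned by the 1-efficient triangulations has infinitely many isolated vertices.
\end{thm}

Thus the 3D index is defined on $\cT_m$ and on none of its neighbours in $\mathfrak{T}(M)$. Part (2) shows that the V-move, which repairs connectivity for essential triangulations, does not do so here.

We do not decide whether the 1-efficient triangulations become connected when \emph{all} 0-2 and 2-0 moves are allowed, a question raised in~\cite{ghhr}. Our examples are connected to each other by such moves, so they have the same 3D index; see Remark~\ref{zero_two}. What the theorem shows is that these moves cannot in general be replaced by 2-3 and 3-2 moves without losing 1-efficiency.

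The isolated triangulations in \cite{segerman} and \cite{kss2} are isolated because every 2-3 move creates an inessential edge. We use this obstruction at most of our triangles. However, some triangles must lie between tetrahedra that together reach five different cusps of the universal cover, and there the new edge is essential. The main point of the paper is a triangulated ball with fifty tetrahedra in which the 2-3 move at each such triangle nevertheless creates a normal sphere or torus. All of the verifications are by hand.

\section{Definitions and preliminaries}

Throughout, $M$ is as in Theorem~\ref{main}, and normal curves and surfaces are embedded. We refer to~\cite{matveev} for normal surfaces, and for the special spine dual to a triangulation.

\begin{defn}
An ideal triangulation is \emph{1-efficient} if every connected closed normal surface with non-negative Euler characteristic is a vertex link.
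\end{defn}

\begin{defn}
A \emph{2-3 move} replaces two distinct tetrahedra sharing a triangle by three tetrahedra around a new edge. Its inverse is a \emph{3-2 move}. A \emph{4-4 move} applies to an octahedron formed by four distinct tetrahedra around an edge of degree four, and replaces this edge by another diagonal of the octahedron.
\end{defn}

\begin{defn}
Suppose that triangles $abc$ and $abd$ share an edge $ab$. The \emph{0-2 move} cuts along these triangles and inserts two tetrahedra, both with vertices $a,b,c,d$, which surround a new edge $cd$ of degree two. Following~\cite{segerman}, we call this pair of tetrahedra a \emph{beak}. Its boundary consists of two squares, which share the \emph{rim} $acbd$. Each square has a copy of $ab$ as its \emph{diagonal}.

In the dual spine, the move is specified by an arc across the face dual to $ab$, joining the edges dual to the two triangles. The two parts into which the arc cuts this face are dual to the two diagonals. We can perform the moves along any collection of disjoint arcs.
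\end{defn}

\begin{defn}\label{v_move}
A \emph{V-move} is a 0-2 move on two faces of one tetrahedron. It divides the tetrahedron into three, without changing its boundary. There are two new edges, which have degree two and are copies $e', f'$ of a pair of opposite edges $e,f$. There are four new triangles, one copy of each face, with $e$ replaced by $e'$ or $f$ replaced by $f'$.
\end{defn}

\begin{defn}
A \emph{block} is a triangulated three-ball with all vertices on its boundary, in which each tetrahedron has four distinct vertices. Different simplices may have the same vertices. An ideal triangulation \emph{contains} a block if it is formed from that block, and possibly other tetrahedra, by face pairings.
\end{defn}

We will use Casson's combinatorial area; see~\cite{lackenby}, and see~\cite{futer_gueritaud} for its use with pieces other than tetrahedra. Suppose that a triangulation is divided into blocks. Suppose that each boundary edge of each block is given an \emph{angle}, and that the angles around each such edge of the triangulation sum to $2\pi$. The \emph{length} of a normal curve on the boundary of a block is the sum of $\pi - \theta$ over its intersections with edges, where $\theta$ is the angle at the edge. A closed surface $\Sigma$ that meets the boundaries of the blocks in normal curves is cut by them into connected \emph{pieces} $P$. Counting vertices and edges gives
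\begin{equation}\label{gauss_bonnet}
\sum_P \bigl(\operatorname{length}(\partial P) - 2\pi\chi(P)\bigr) = -2\pi\chi(\Sigma).
\end{equation}
The following is immediate from \eqref{gauss_bonnet}.

\begin{lemma}\label{discs}
Suppose that every normal curve on the boundary of a block has length at least $2\pi$. If $\chi(\Sigma) \geq 0$ and no piece of $\Sigma$ is closed, then every piece is a disc whose boundary has length exactly $2\pi$. \qed
\end{lemma}

A \emph{semi-angle structure} is a choice of angles as above, in which the blocks are the tetrahedra, all angles are non-negative, and the three angles at each vertex of each tetrahedron sum to $\pi$. Opposite edges then have equal angles. A tetrahedron is \emph{flat} if its angles are $\pi, 0, 0$. By \cite[Theorem~1.5]{ghrs}, an ideal triangulation of $M$ with a semi-angle structure is 1-efficient.

\begin{rmk}\label{tet_curves}
With these angles, a normal curve that links a vertex of a tetrahedron has length $2\pi$. Any other normal curve meets the three pairs of opposite edges in $i$, $j$ and $i+j$ points per edge, for some $i,j \geq 0$, and so has length at least $2\pi(i+j)$. Thus every normal curve has length at least $2\pi$, and one of length $2\pi$ bounds a normal triangle or quadrilateral.
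\end{rmk}

\section{Anatomy of an inefficient 2-3 move}

We give two ways in which a 2-3 move can destroy 1-efficiency.

\begin{defn}
An arc running from cusp to cusp is \emph{peripheral} if it lies in the product region cut off by some embedded boundary-parallel torus. Suppose that a triangle $\Delta$ lies between two distinct tetrahedra. Its \emph{transversal} is the arc through $\Delta$ joining their other two vertices. This is the edge that the 2-3 move at $\Delta$ creates. We say that $\Delta$ is \emph{folded} if its transversal is peripheral.
\end{defn}

An arc inside a block, with both ends at the same vertex of the block, is peripheral. To see this, start with a small cusp torus and push it from that vertex across almost all of the block.

\begin{lemma}\label{peripheral}
An ideal triangulation of $M$ with a peripheral edge is not 1-efficient. In particular, the result of a 2-3 move at a folded triangle is not 1-efficient.
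\end{lemma}

\begin{proof}
The torus that cuts off the edge is incompressible, and $M$ is irreducible. So the normalisation procedure gives an isotopic normal torus, without increasing the number of intersections with any edge. This torus misses the peripheral edge, so it is not the link of the cusp to which it is parallel. It is not isotopic to the link of any other cusp.
\end{proof}

The second way requires a test for normal surfaces inside a block.

\begin{defn}
Let $u$ be a vertex of a block $B$. Start with the set of boundary edges of $B$ that are not incident to $u$. Whenever two sides of a triangle are in the set, add the third. Let $R(u)$ be the set obtained when no more edges can be added. It contains no edge incident to $u$. We say that $B$ is \emph{efficient at $u$} if $R(u)$ contains every edge not incident to $u$.
\end{defn}

In the dual spine, each step of this process collapses a face from a free edge. The process can get stuck, just as it does for Bing's house. When it does, we obtain a normal surface as the frontier of a subcomplex, in the manner of Jaco and Rubinstein~\cite{jaco_rubinstein}.

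\begin{lemma}\label{test}
Let $u$ be a vertex of a block $B$.
\begin{enumerate}
\item Suppose that $B$ is efficient at $u$. Let $P$ be a connected normal surface in $B$, such that every boundary edge of $B$ that meets $P$ is incident to $u$. Then $P$ is the link of $u$. In particular, $B$ contains no closed normal surface.
\item Suppose that $B$ is not efficient at $u$, and that $\partial B$ is the boundary of a triangular bipyramid. Then no ideal triangulation of $M$ containing $B$ is 1-efficient.
\end{enumerate}
\end{lemma}

\begin{proof}
A normal surface that misses two sides of a triangle misses the third. So in (1), the surface $P$ misses $R(u)$, and meets only edges incident to $u$. It therefore consists of normal triangles at $u$.

For (2), let $X$ be the subcomplex consisting of the vertices other than $u$, together with every simplex whose edges all lie in $R(u)$. No triangle has exactly two sides in $R(u)$, so $X$ meets each tetrahedron in a disjoint union of simplices. It follows that the frontier of a regular neighbourhood of $X$ is a normal surface.

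The intersection $X \cap \partial B$ is a disc containing all vertices of $X$. Each further edge of $X$ is homotopic, across a triangle of $X$, to a path of two earlier edges. So $X$ is connected and simply connected, and the boundary of its regular neighbourhood consists of spheres. The frontier therefore consists of a disc $D$, with the same boundary as the link of $u$, and possibly some spheres.

If there is a sphere then we are done. If not, then $D$ meets every edge outside $R(u)$, so it is not the link of $u$. Take the vertex-linking torus of the cusp containing $u$, and replace the link of $u$ in $B$ by $D$. The links of the other vertices of $B$ can be taken small enough to miss $D$. So we obtain a normal torus that is not a vertex link.
\end{proof}

\begin{defn}
Let $B$ be a block whose boundary is that of a triangular bipyramid, with apexes $N$ and $S$. Let $\Delta$ be a triangle of $B$ whose transversal joins $N$ to $S$. A \emph{lock for $\Delta$ at $N$} is a set $A$ of edges not incident to $N$, such that
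\begin{itemize}
\item $A$ contains every boundary edge not incident to $N$, and
\item $\Delta$ has exactly two sides in $A$, and is the only triangle that does.
\end{itemize}
We define a lock at $S$ in the same way. If $\Delta$ has a lock then it is \emph{locked}.
\end{defn}

\begin{lemma}\label{locked}
Suppose that $\Delta$ is a locked triangle of $B$.
\begin{enumerate}
\item In an ideal triangulation of $M$ containing $B$, the result of the 2-3 move at $\Delta$ is not 1-efficient.
\item After a V-move on any tetrahedron of $B$, the triangle $\Delta$ is still locked.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be a lock at $N$. The 2-3 move removes $\Delta$, and each new triangle has two sides incident to $N$. So after the move, no triangle has exactly two sides in $A$, and hence $R(N) \subset A$. One side of $\Delta$ is not in $A$, so Lemma~\ref{test}(2) applies.

For (2), we use the notation of Definition~\ref{v_move}. Suppose first that $\Delta$ is not a face of the tetrahedron. Then we add $e'$ to $A$ if $e \in A$, and we add $f'$ if $f \in A$. This gives a lock.

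Now suppose that $\Delta$ is a face, with $e$ as one of its sides. The three edges of the tetrahedron that are not in $\Delta$ are outside $A$. Otherwise, the two faces meeting $\Delta$ in edges of $A$ would force all three into $A$, and the remaining face would have exactly two sides in $A$. We leave $f'$ out of $A$, and we add $e'$ if and only if $e \notin A$. The new copy of $\Delta$ then has one or three sides in $A$, and the other new triangles have at most one.
\end{proof}

\section{Proof of the main theorem}

We begin with an outline. We build a triangulation $\cB$ of the bipyramid which is efficient at all five of its vertices, but in which every interior triangle is folded or locked. We then take a triangulation $\cT_0$ of $M$ with a semi-angle structure, and wrap each tetrahedron in $m$ layers of beaks. This makes room to put a separate copy of $\cB$ at every triangle of $\cT_0$. The result is $\cT_m$. Every triangle of $\cT_m$ is folded or locked, which rules out all 2-3 moves. To see that $\cT_m$ is itself 1-efficient, we use the angles to reduce to a question inside each block, and then apply Lemma~\ref{test}(1).

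\subsection{The locked bipyramid}

Start with two tetrahedra $Nabc$ and $Sabc$, glued along $abc$. We will apply twenty-four 0-2 moves. When a move uses a boundary triangle we count the new beak as part of the bipyramid, so the boundary does not change. Every tetrahedron will have vertices $a$, $b$, $c$ and one of $N$ and $S$. We call an edge or triangle \emph{equatorial} if it is incident to neither $N$ nor $S$.

The construction is symmetric under the half-turn that exchanges $N$ with $S$ and $b$ with $c$. We write a bar for the image under this symmetry.

\medskip
\noindent\emph{First stage.}
In the dual spine, the edge dual to $abc$ is the binding of three \emph{pages}, dual to $ab$, $bc$ and $ca$. We identify the binding with $[-10,10]$, running from $Nabc$ to $Sabc$. The symmetry acts by $s \mapsto -s$. An \emph{$S$-arc at $s$} in the page $ab$ runs from the point $s$ of the binding to the edge dual to $Sab$. We define $S$-arcs in the other pages, and $N$-arcs, similarly. Draw $S$-arcs
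\begin{itemize}
\item in the page $ab$, at $-3.5,\ 0.5,\ 2.5,\ 4.5,\ 6.5$ and $8.5$,
\item in the page $bc$, at $1.5$, and
\item in the page $ca$, at $5.5$.
\end{itemize}
Draw also the eight symmetric $N$-arcs. In each page the $N$-arcs meet the binding before the $S$-arcs do, so we can make all of the arcs disjoint. Perform the sixteen 0-2 moves.

The equatorial edges are now dual to the regions into which the arcs cut the pages. In order along the binding, we name those in the page $ab$ as $p, x_0, x_1, \ldots, x_6$, and those in the page $bc$ as $q, y, \bq$. Those in the page $ca$ are then $\bx_6, \ldots, \bx_0, \bp$. The boundary edges are $x_0$, $y$ and $\bx_0$.

We name each edge incident to $S$ after its other endpoint. The boundary edges are $a_0, b_0, c_0$. The six $S$-arcs in the page $ab$ create degree two edges $c_1, \ldots, c_6$, in the order listed. The $S$-arcs in the pages $bc$ and $ca$ create $a_2$ and $b_1$ respectively.

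\medskip
\noindent\emph{Second stage.}
One of the two triangles incident to $c_1$ has $q$ as a side. In the face dual to $q$, draw an arc from the dual of this triangle to the point $-7.5$ of the binding. Perform the 0-2 move along this arc, and also the symmetric move. The first of these creates a degree two edge incident to $S$, which we name $a_1$. It also splits $q$ in two. We write $r$ for the part that meets the binding between $-7.5$ and $-3.5$, and keep the name $q$ for the other part.

The binding has now been cut into nineteen segments. For $-9 \leq i \leq 9$, let $\Delta_i$ be the equatorial triangle dual to the segment containing $i$. Table~\ref{chain} lists these. The fourth vertex of a tetrahedron adjacent to $\Delta_i$ is $N$ or $S$, according to the move made at that end of the segment.

\begin{table}[htb]
\[
\begin{array}{c|ccc|c}
 & ab & bc & ca & \\ \hline
\Delta_{-9} & p & q & \bx_6 & NN\\
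\Delta_{-8} & p & q & \bx_5 & NS\\
\Delta_{-7} & p & r & \bx_5 & SN\\
\Delta_{-6} & p & r & \bx_4 & NN\\
\Delta_{-5} & x_0 & r & \bx_4 & NN\\
\Delta_{-4} & x_0 & r & \bx_3 & NS\\
\Delta_{-3} & x_1 & q & \bx_3 & SN\\
\Delta_{-2} & x_1 & q & \bx_2 & NN\\
\Delta_{-1} & x_1 & y & \bx_2 & NN\\
\Delta_{0} & x_1 & y & \bx_1 & NS
\end{array}
\qquad\qquad
\begin{array}{c|ccc|c}
 & ab & bc & ca & \\ \hline
\Delta_{1} & x_2 & y & \bx_1 & SS\\
\Delta_{2} & x_2 & \bq & \bx_1 & SS\\
\Delta_{3} & x_3 & \bq & \bx_1 & SN\\
\Delta_{4} & x_3 & \br & \bx_0 & NS\\
\Delta_{5} & x_4 & \br & \bx_0 & SS\\
\Delta_{6} & x_4 & \br & \bp & SS\\
\Delta_{7} & x_5 & \br & \bp & SN\\
\Delta_{8} & x_5 & \bq & \bp & NS\\
\Delta_{9} & x_6 & \bq & \bp & SS\\
 & & & &
\end{array}
\]
\caption{The sides of the triangles $\Delta_i$, and the ends of their transversals.}
\label{chain}
\end{table}

\medskip
\noindent\emph{Third stage.}
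We work in the link of $S$, which is a triangulated disc. Its vertices are the edges incident to $S$. Its edges are the triangles incident to $S$, and we label each by its equatorial side.

Each of the nine moves that created an edge at $S$ replaced an edge of the link by a bigon containing a new vertex of degree two. The other nine moves changed only the labels. We write $(v,e)$ for an edge of the link that has label $e$ and leads to $v$. Every edge then appears in at least one of the following lists, which give the edges in order around four of the vertices.
\begin{align*}
a_0:\quad & (b_0,x_0),(c_1,\bx_3),(b_0,x_1),(c_2,\bx_1),(b_0,x_2),(c_3,\bx_1),(b_0,x_3),(c_4,\bx_0),\\
& (b_0,x_4),(c_5,\bp),(b_0,x_5),(c_6,\bp),(b_0,x_6),(c_0,\bp),(b_1,x_4),(c_0,\bx_0);\\
b_0:\quad & (a_0,x_0),(c_1,r),(a_1,p),(c_1,q),(a_0,x_1),(c_2,y),(a_0,x_2),(c_3,\bq),(a_0,x_3),\\
& (c_4,\br),(a_0,x_4),(c_5,\br),(a_0,x_5),(c_6,\bq),(a_0,x_6),(c_0,\bq),(a_2,x_2),(c_0,y);\\
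c_0:\quad & (b_0,y),(a_2,\bx_1),(b_0,\bq),(a_0,\bp),(b_1,\br),(a_0,\bx_0);\\
c_1:\quad & (a_0,\bx_3),(b_0,r),(a_1,\bx_5),(b_0,q).
\end{align*}

A 0-2 move on an edge incident to $S$ \emph{splits} a vertex of the link along two of its edges. These two edges are doubled, keeping their labels. The resulting quadrilateral hole is filled by two triangles, which share a new edge joining the two unsplit corners. The move creates one equatorial edge and one equatorial triangle, and it does not change the link of $N$. We make the following three splits, in order.
\begin{enumerate}
\item Split $a_0$ along $(c_1,\bx_3)$ and $(b_0,x_6)$. Write $a'$ for the half that receives $(b_0,x_1)$, and $f$ for the new equatorial edge.
\item Split $c_1$ along $(a_1,\bx_5)$ and $(b_0,f)$. Write $c'$ for the half that receives $(b_0,q)$, and $g$ for the new equatorial edge.
\item Split $b_0$ along $(c',q)$ and $(a_1,g)$. Write $b'$ for the half that receives $(a',x_1)$, and $h$ for the new equatorial edge.
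\end{enumerate}
In each case the other half keeps its name. We make the three symmetric splits in the link of $N$. The six new equatorial triangles have sides
\begin{equation}\label{flaps}
(x_6,f,\bx_3),\quad (g,f,\bx_5),\quad (g,q,h),\quad (x_3,\bar f,\bx_6),\quad (x_5,\bar f,\bar g),\quad (\bar h,\bq,\bar g).
\end{equation}

This completes the construction of $\cB$. It has $25$ equatorial triangles and $50$ tetrahedra. Table~\ref{link} lists the $39$ edges of the link of $S$, which has $15$ vertices and $25$ triangles. Every triangle of $\cB$ appears in Table~\ref{chain}, in \eqref{flaps}, in Table~\ref{link}, or in the symmetric image of Table~\ref{link}.

\begin{table}[htb]
\[
\begin{array}{ll|ll|ll}
\multicolumn{2}{c|}{Sab} & \multicolumn{2}{c|}{Sbc} & \multicolumn{2}{c}{Sca}\\ \hline
a_0\,b_0 & x_0,\ x_6 & b_0\,c_0 & y,\ \bq & a_0\,c_0 & \bx_0,\ \bp\\
a_1\,b_0 & p,\ g & b_0\,c' & q & a_0\,c_1 & \bx_3\\
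a_1\,b' & g & b'\,c' & q,\ f & a_1\,c_1 & \bx_5\\
a'\,b' & x_6,\ x_5, \ldots, x_1 & b_0\,c_1 & f,\ r & a_1\,c' & \bx_5,\ h\\
a_2\,b_0 & x_2 & b_1\,c_0 & \br & a'\,c' & \bx_3\\
a_0\,b_1 & x_4 & b'\,c_2 & y & a_2\,c_0 & \bx_1\\
 & & b'\,c_3 & \bq & a'\,c_2 & \bx_1\\
 & & b'\,c_4 & \br & a'\,c_3 & \bx_1\\
 & & b'\,c_5 & \br & a'\,c_4 & \bx_0\\
 & & b'\,c_6 & \bq & a'\,c_5 & \bp\\
 & & & & a'\,c_6 & \bp
\end{array}
\]
\caption{The triangles of $\cB$ incident to $S$. Each entry gives two edges incident to $S$, followed by the third side of each triangle containing both.}
\label{link}
\end{table}

\begin{lemma}\label{B_efficient}
The block $\cB$ is efficient at each of its five vertices.
\end{lemma}

\begin{proof}
By symmetry, it is enough to consider $a$, $b$ and $N$.

First consider $R(a)$. The top entry of the second column of Table~\ref{link} gives $\bq$, and by symmetry we get $q$. Going down the column, we obtain $c', b', f, c_1$ and $r$, in that order. By symmetry we get $\bar f$ and $\br$. The remaining entries give $b_1$ and $c_2, \ldots, c_6$. These edges, their images and the boundary edges account for all edges not incident to $a$.

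Next consider $R(b)$. Here we can use the third column of Table~\ref{link} and the symmetric image of the first column. The top entry of the third column gives $\bp$. Going down the image of the first column, we obtain the images of
\[
x_6,\ a_1,\ g,\ b',\ a',\ x_5, \ldots, x_1,\ a_2,\ b_1,
\]
in that order. So we have all of the $\bx_i$. Going down the third column now gives $c_1, a_1, c', h, a', a_2$ and $c_2, \ldots, c_6$. This accounts for all edges not incident to $b$.

Finally consider $R(N)$. The top row of Table~\ref{link} gives $x_6$, $\bq$ and $\bp$. The triangles $\Delta_8, \Delta_7, \Delta_6, \Delta_4, \Delta_3, \Delta_2, \Delta_0$ then give
\[
x_5,\ \br,\ x_4,\ x_3,\ \bx_1,\ x_2,\ x_1,
\]
and the triangles $\Delta_{-1}, \Delta_{-2}, \ldots, \Delta_{-7}, \Delta_{-9}$ give
\[
\bx_2,\ q,\ \bx_3,\ r,\ \bx_4,\ p,\ \bx_5,\ \bx_6.
\]
The triangles in \eqref{flaps} give the remaining equatorial edges. Since the link of $S$ is connected, we then obtain every edge incident to $S$.
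\end{proof}

We say that a triangle of $\cB$ is \emph{mixed} if its transversal joins $N$ to $S$. The mixed triangles are the $\Delta_i$ with $|i| \in \{0,3,4,7,8\}$. The transversal of any other interior triangle has both ends at the same vertex.

\begin{lemma}\label{B_locked}
Every mixed triangle of $\cB$ is locked.
\end{lemma}

\begin{proof}
By symmetry we may assume that $i \geq 0$. We claim that the following set $A_i$ is a lock for $\Delta_i$ at $N$.
\begin{gather*}
A_8 = \{a_0,b_0,c_0,x_0,y,\bx_0,x_6,\bq,\bp\}, \qquad A_7 = A_8 \cup \{x_5\},\\
A_4 = A_7 \cup \{\br,x_4,b_1\}, \qquad A_3 = A_4 \cup \{x_3\}, \qquad A_0 = A_3 \cup \{\bx_1,x_2,a_2\}.
\end{gather*}
By Table~\ref{chain}, the triangle $\Delta_j$ has three sides in $A_i$ if $j>i$, two if $j=i$, and at most one if $j<i$. Each triangle in \eqref{flaps} has at most one side in $A_0$, as does each triangle incident to $N$.

This leaves Table~\ref{link}. The triangles in the top row have all three sides in $A_i$. The four triangles containing $b_1$ or $a_2$ have one or three sides in $A_i$. Every other triangle containing $a_0$, $b_0$ or $c_0$ has equatorial side $p$, $g$, $q$, $f$, $r$ or $\bx_3$, and so has exactly one side in $A_i$. In the remaining triangles, neither of the sides incident to $S$ is in $A_i$.
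\end{proof}

\begin{rmk}\label{degrees}
An equatorial edge lies in twice as many tetrahedra of $\cB$ as equatorial triangles. From the tables, every boundary edge of $\cB$ lies in at least four tetrahedra, and every interior side of a mixed triangle lies in at least six. The only equatorial edges of degree two are $h$ and $\bar h$, and the edges opposite $h$ are $b_0$ and $b'$. So no tetrahedron of $\cB$ has two opposite edges of degree two.
\end{rmk}

\subsection{Inserting the bipyramids}

Suppose that the four faces of each tetrahedron of a triangulation are cyclically ordered. For a face $F$ of a tetrahedron, we write $F^+$ for the next face, and $e(F)$ for the edge of the tetrahedron between $F$ and $F^+$. Given a semi-angle structure, we write $\theta(F)$ for the angle of the tetrahedron at $e(F)$.

\begin{lemma}\label{base}
The manifold $M$ has an ideal triangulation $\cT_0$, with a semi-angle structure and with cyclic orders as above, such that whenever $F$ is glued to $F'$, either
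\begin{itemize}
\item at least one of $\theta(F)$ and $\theta(F')$ lies in $(0,\pi)$, or
\item $\theta(F) = \theta(F') = \pi$, and the gluing does not take $e(F)$ to $e(F')$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the partially flat subdivision of the Epstein--Penner decomposition~\cite{epstein_penner} described in \cite[Section~1]{petronio_porti}. Each convex ideal polyhedron is coned from a vertex, with each of its faces triangulated as a fan. The resulting tetrahedra have all angles in $(0,\pi)$, and we order their faces arbitrarily.

Suppose that a polygon receives fans from different vertices $v$ and $w$ on its two sides. Let $v, u_1, \ldots, u_j, w$ be either of the two paths from $v$ to $w$ around the polygon. The fans are reconciled by inserting flat tetrahedra $vwu_iu_{i+1}$, with angle $\pi$ at $vu_{i+1}$ and at $wu_i$. We order the faces of such a tetrahedron as
\[
vwu_{i+1},\quad vu_iu_{i+1},\quad vwu_i,\quad wu_iu_{i+1}.
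\]
Two flat tetrahedra can meet only along a triangle $vwu_i$. The edges chosen on its two sides are $vu_i$ and $wu_i$, and both have angle $\pi$.
\end{proof}

We \emph{wrap} a tetrahedron $t$ of $\cT_0$ as follows. Four half-edges of the spine leave the vertex dual to $t$, one for each face. For each face $F$, draw an arc across the corner between the half-edges for $F$ and $F^+$. It starts at distance $2\epsilon$ along the first, and ends at distance $\epsilon$ along the second. The four arcs lie in different corners, so they are disjoint. Perform the four 0-2 moves.

This divides $t$ into a \emph{central} tetrahedron and four beaks, one for each face, without changing the boundary of $t$. All nine tetrahedra have the same vertices as $t$. Each beak has an \emph{inner} tetrahedron and diagonal, on the side of the central tetrahedron, and an \emph{outer} tetrahedron and diagonal. The face $F$ now belongs to the outer tetrahedron of its own beak. So the four faces of $t$ belong to four different tetrahedra.

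Fix $m \geq 1$. Wrap every tetrahedron of $\cT_0$, then wrap every central tetrahedron using the same cyclic order, and so on, until there are $m$ layers. The two tetrahedra adjacent to a triangle of $\cT_0$ now form a bipyramid, and no two of these bipyramids share a tetrahedron or a triangle. Replace each of them with a copy of $\cB$. We define $\cT_m$ to be the result. If $\cT_0$ has $n$ tetrahedra then $\cT_m$ has $(8m+97)n$, so the $\cT_m$ are pairwise non-isomorphic. No tetrahedron of $\cT_m$ is glued to itself along a face.

\subsection{Ruling out normal spheres and tori}

We divide $\cT_m$ into blocks of three kinds. These are the central tetrahedra, the beaks of the inner $m-1$ layers, and one \emph{double block} for each triangle of $\cT_0$. The double block occupies the two beaks belonging to the two sides of that triangle. It consists of their two inner tetrahedra and a copy of $\cB$. The triangle of $\cT_0$ is a properly embedded disc in the double block, which we call its \emph{window}. The sides of the window are boundary edges of the block.

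Every one of these blocks is efficient at each of its vertices $u$. Indeed, if the degree two edge of a beak is not incident to $u$, then it forms a triangle with two rim edges not incident to $u$. This deals with the beaks. In a double block, the same argument shows that $R(u)$ contains the boundary edges of $\cB$ not incident to $u$, and then Lemma~\ref{B_efficient} applies.

We give each central tetrahedron the angles of the tetrahedron of $\cT_0$ containing it. A beak for the face $F$ gets angle $\theta(F)$ at its outer diagonal, angle $2\pi - \theta(F)$ at its inner diagonal, and angle zero on its rim. A double block gets the sum of the angles of its two beaks. The angles around each edge then sum to $2\pi$.

\begin{lemma}\label{lengths}
Every normal curve on the boundary of one of these blocks has length at least $2\pi$. A normal curve of length $2\pi$ on a double block meets each side of the window at most once.
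\end{lemma}

\begin{proof}
For a tetrahedron, see Remark~\ref{tet_curves}. In the other cases we use the following facts. In a polygon triangulated by diagonals, a normal arc crosses each diagonal at most once, and has its ends on different sides. There are no closed normal curves in such a polygon.

\smallskip
\noindent\emph{A beak.}
Let $\theta$ be the angle at the outer diagonal. Suppose that the curve meets the rim $2k$ times, so that $k \geq 1$. Let $d$ be the number of its intersections with the inner diagonal, minus the number with the outer diagonal. The length is $2\pi k - (\pi - \theta)d$. We have $d \leq k$, and $d$ is even since the two diagonals form a closed curve. So $d \leq 2k-2$, and the length is at least $2\pi$.

\smallskip
Now consider a double block. Let the window be $abc$, and let the two beaks have fourth vertices $N$ and $S$, and angles $\theta$ and $\varphi$ at their outer diagonals. By Lemma~\ref{base}, we may assume that $0 < \theta < \pi$, or else that $\theta = \varphi = \pi$ and the outer diagonals are different sides of the window.

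\smallskip
\noindent\emph{Different outer diagonals.}
Say that these are $ab$ and $ac$ respectively. The boundary of the block consists of two copies of the pentagon $aNbcS$, whose five sides have angle zero. The \emph{top} copy contains the inner $ab$ and the outer $ac$. The \emph{bottom} copy contains the outer $ab$ and the inner $ac$. Suppose that the curve has $k$ arcs in each copy. Define $d$ for $ab$ and $d'$ for $ac$ as above. The length is
\[
L(\theta,\varphi) = 2\pi k - (\pi-\theta)d - (\pi-\varphi)d'.
\]
As before, $d$ and $d'$ are even and at most $k$. They cannot both equal $k$. If they did, then each top arc would cross $ab$, and so have an end on $aN$ or $Nb$. The bottom arc leaving this end would have to cross $ac$ without crossing $ab$, which is impossible.

So $d$, $d'$ and $d+d'$ are all at most $2k-2$. Thus the affine function $L - 2\pi$ is non-negative at the corners of the square $[0,\pi]^2$, and hence on the whole square. Suppose that it vanishes at $(\theta, \varphi)$. Then it vanishes on the smallest face of the square containing this point.

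If $\varphi > 0$ then this face contains $(\pi,\pi)$, so $k=1$, and the curve meets every edge at most once. If $\varphi = 0$ then the face contains $(0,0)$ and $(\pi,0)$, so $d=0$ and $d' = 2k-2$. Either $k=1$ again, or $k = d' = 2$. In the latter case both bottom arcs cross $ac$, and neither top arc does. So the curve misses the outer $ac$, and one top arc joins $cS$ to $Sa$. Only the other top arc can meet $bc$ or the inner $ab$, and it meets each at most once. Since $d=0$, the curve also meets the outer $ab$ at most once.

\smallskip
\noindent\emph{The same outer diagonal.}
Say that this is $ab$. The paths $acb$, $aNb$ and $aSb$ have angle zero, and cut the boundary of the block into three squares. The first lies between $acb$ and $aNb$, the second between $aNb$ and $aSb$, and the third between $aSb$ and $acb$. The diagonal of the second is the outer $ab$.

Cut the curve into arcs in these squares, counting length $\pi/2$ at each end of each arc. An arc that crosses the first, second or third square has length $\theta$, $2\pi - \theta - \varphi$ or $\varphi$ respectively. The first two of these numbers are positive. Any other arc \emph{turns back}, joining the two edges of one path, and has length $\pi$.

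If no arc turns back, then the curve crosses each square $j$ times for some $j \geq 1$, and has length $2\pi j$. When $j=1$ it meets each edge at most once. Otherwise at least two arcs turn back, so the length is at least $2\pi$. In the case of equality exactly two turn back, necessarily in opposite directions, and no arc crosses the first or second square. So the curve misses the outer $ab$. It meets $acb$ only at the ends of arcs in the first square that turn back to $acb$, and there is at most one of these.
\end{proof}

\begin{lemma}\label{T_efficient}
The triangulation $\cT_m$ is 1-efficient.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a connected closed normal surface with $\chi(\Sigma) \geq 0$. By Lemma~\ref{test}(1), no piece of $\Sigma$ is closed. By Lemmas~\ref{discs} and~\ref{lengths}, every piece is a disc. Moreover, the boundary of a piece in a double block meets the boundary of the window either not at all, or in two points on different sides.

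Disjoint discs in a ball are determined up to isotopy by their boundaries. So we can isotope the pieces in each double block, fixing their boundaries, until each meets the window in at most one arc, and this arc is normal. Call the resulting surface $\Sigma'$. It meets the boundary of each tetrahedron of $\cT_0$ in normal curves.

If $\Sigma'$ meets some triangle of $\cT_0$, then by Lemma~\ref{discs} and Remark~\ref{tet_curves} it is a normal surface in $\cT_0$. Since $\cT_0$ is 1-efficient, $\Sigma'$ is then a vertex link. So in any case, each component $P$ of $\Sigma'$ in a tetrahedron $t$ of $\cT_0$ misses some face $F$ of $t$. Let $u$ be the vertex of $t$ opposite $F$.

Travelling from $F$ to the central tetrahedron along the dual half-edge, we pass through a sequence of copies of $F$, with one beak between each copy and the next. Consecutive copies share two sides, and $P$ meets each copy in normal arcs. By induction, $P$ misses all of the copies. Their sides include every boundary edge of a block that lies in $t$ and is not incident to $u$.

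It follows that the boundary of each piece of $\Sigma$ meets only edges incident to a single vertex of its block. (If the boundary passes through both sides of a window, then the two tetrahedra of $\cT_0$ give the same vertex, namely the one common to the two sides of the window that it meets.) By Lemma~\ref{test}(1), each piece is the link of a vertex of its block. So $\Sigma$ has no quadrilaterals, and is a vertex link.
\end{proof}

\subsection{Ruling out moves}

Let $\cV_m$ be the set of triangulations obtained from $\cT_m$ by a possibly empty sequence of V-moves. Such a triangulation subdivides the tetrahedra of $\cT_m$, keeping all of its triangles. Again, no tetrahedron is glued to itself along a face.

\begin{lemma}\label{no_moves}
Suppose that $\cU \in \cV_m$ is 1-efficient. Then no 3-2 move can be applied to $\cU$, and no 2-3 or 4-4 move on $\cU$ gives a 1-efficient triangulation.
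\end{lemma}

\begin{proof}
We first show that every triangle $\Delta$ of $\cU$, other than the mixed triangles of the copies of $\cB$, is folded. If $\Delta$ is interior to a bipyramid, then both ends of its transversal are at one vertex of that bipyramid. If neither tetrahedron adjacent to $\Delta$ is in a bipyramid, then both lie in one tetrahedron $t$ of $\cT_0$, and both ends of the transversal are at one vertex of $t$.

Finally, suppose that $\Delta$ is a boundary triangle of a bipyramid, say $Nab$. The half of the transversal inside the bipyramid ends at $c$. We can isotope this half into the region $Nabc$ of the original two-tetrahedron bipyramid. The whole transversal then lies in a tetrahedron of $\cT_0$, with both ends at its vertex $c$. So $\Delta$ is folded in all three cases.

By Lemmas~\ref{B_locked} and~\ref{locked}(2), the mixed triangles are locked. So by Lemmas~\ref{peripheral} and~\ref{locked}(1), no 2-3 move gives a 1-efficient triangulation.

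Suppose that a 3-2 move can be applied at some edge. Each tetrahedron has at most one mixed face, so one of the three triangles around this edge is folded. Its transversal is isotopic to an edge of the third tetrahedron. This contradicts Lemma~\ref{peripheral}.

By Remark~\ref{degrees}, each side of a mixed triangle has degree at least five in $\cT_m$, since a boundary edge of a bipyramid also meets a tetrahedron outside it. V-moves do not reduce degrees. So the four triangles around an edge of degree four in $\cU$ are all folded. The edge created by a 4-4 move is the transversal of one of them, so Lemma~\ref{peripheral} applies to the result.
\end{proof}

\begin{lemma}\label{inverse_v}
No inverse V-move can be applied to $\cT_m$. The set $\cV_m$ is closed under inverse V-moves.
\end{lemma}

\begin{proof}
An inverse V-move requires a tetrahedron with two opposite edges of degree two. By Remark~\ref{degrees}, there is none in a copy of $\cB$. Such a tetrahedron has at most two different neighbours, while by the construction of the wrapping, every tetrahedron of $\cT_m$ outside the bipyramids has at least three. This proves the first statement.

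For the second we induct on the number of V-moves. Suppose that $\cU$ is obtained from $\cU_0 \in \cV_m$ by a V-move, and that $\cU'$ is obtained from $\cU$ by an inverse V-move. Each of these moves involves three tetrahedra of $\cU$. If the two triples are disjoint then the moves commute. So $\cU'$ is obtained from $\cU_0$ by an inverse V-move followed by a V-move, and lies in $\cV_m$ by induction.

Suppose instead that the triples overlap. Two degree two edges of a tetrahedron must be opposite, since otherwise their common vertex has a spherical link. So the union of the triples is a chain of at most five tetrahedra, in which consecutive tetrahedra form a beak. The chain does not close up, since it would then be all of $\cU$. Undoing either V-move gives the chain with two fewer tetrahedra and the same boundary. Thus $\cU'$ is isomorphic to $\cU_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
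The triangulations $\cT_m$ are 1-efficient by Lemma~\ref{T_efficient}. Part (1) is Lemma~\ref{no_moves}, applied to $\cT_m$. By Lemmas~\ref{no_moves} and~\ref{inverse_v}, any path as in part (2) that starts at $\cT_m$ stays in $\cV_m$. An inverse V-move can be applied to every member of $\cV_m$ other than $\cT_m$. So $\cV_m$ does not contain $\cT_{m'}$ for any $m' \neq m$.
\end{proof}

\begin{rmk}\label{zero_two}
We built $\cT_m$ from $\cT_0$ by 0-2 moves. A normal surface survives a 0-2 move, by extending across the beak as a product. So every triangulation along the way is 1-efficient, since $\cT_m$ is. The 3D index is unchanged by a 0-2 move between 1-efficient triangulations \cite[Theorem~5.1]{ghrs}, so each $\cT_m$ has the same index as $\cT_0$. By Theorem~\ref{main}, the last of these 0-2 moves cannot be replaced by any sequence of 2-3 and 3-2 moves through 1-efficient triangulations.
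\end{rmk}

\end{document}
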